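\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\tr}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RS}{\hat{\mathbb{C}}}
\newcommand{\cl}[1]{\operatorname{cl}(#1)}

\title[Poisson kernels and transfer operators]
{Poisson kernels and the spectrum of transfer operators for Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bandtlow, Just and Slipantschuk on the
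spectrum of the transfer operator of an expanding finite Blaschke product. The
operator maps Poisson kernels to Poisson kernels, and the eigenvalues are read
off by expanding this identity at the attracting fixed point.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a transfer operator govern the decay of correlations of the
underlying dynamical system. For analytic expanding maps, Ruelle \cite{Ruelle}
showed that the operator is compact on suitable spaces of holomorphic functions.
Its eigenvalues can rarely be written down, however, and among nonlinear circle
maps the finite Blaschke products are a notable exception.

Let $B$ be a finite Blaschke product which is expanding on the unit circle, and
let $\phi_1,\dots,\phi_d$ be its local inverse branches. Its transfer operator is
\begin{equation}\label{eq:L}
 (\tr f)(z)=\sum_{k=1}^d\phi_k'(z)f(\phi_k(z))
 =\sum_{B(w)=z}\frac{f(w)}{B'(w)} .
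\end{equation}

The spectrum of $\tr$ was found in \cite{SBJ} for a family of maps of degree two
fixing the origin, by means of a block-triangular matrix. Bandtlow, Just and
Slipantschuk \cite{BJS} settled the general case. They represent the adjoint of
$\tr$ on a sum of two Hardy spaces and then appeal to the spectral theory of
composition operators. Bandtlow and Naud \cite{BN} gave a second proof, which
starts from the same representation and computes traces and the spectral
determinant. If $B(0)=0$, the adjoint is triangular with respect to the
monomials, as used recently by Shchetka \cite[Section~7]{Shchetka}. Other maps can
be brought to this form by a M\"obius conjugation, but this changes the function
space.

Closest to the present note is the work of Gonz\'alez-Tokman and Quas \cite{GTQ}
on Lyapunov exponents of random Blaschke products. The rational functions $p_n$
used below, and the triangular action of $\tr$ on them, appear there. They
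establish this action by analysing the singularities of $\tr f$ for rational $f$,
and handle the poles outside the unit disk with an inversion operator.

The theorem of \cite{BJS}, which we reprove as Theorem~\ref{thm:main}, says that
$\tr$ is compact on the Hardy-Hilbert space of a suitable annulus and that
\[
 \sigma(\tr)=\{0,1\}\cup\{\lambda^n:n\in\N\}\cup\{\overline{\lambda}{}^n:n\in\N\},
\]
where $\lambda=B'(z_0)$ and $z_0$ is the fixed point of $B$ in the unit disk. We
deduce this from the single identity
\[
 \tr P_a=P_{B(a)},
\]
in which $P_a$ is the Poisson kernel at $a$. The identity is classical: it is
L\"owner's lemma on the transport of harmonic measure (see
\cite{Nordgren,Martin}). Our contribution is to use it as a generating function
for the whole spectrum. Put $a=z_0+t$ and expand. The constant term gives the
eigenvalue $1$, the coefficient of $t^n$ gives $\lambda^n$, and the coefficient
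of $\overline{t}{}^n$ gives $\overline{\lambda}{}^n$. The same expansion shows
that no other non-zero eigenvalue exists. The proof needs no model of the dual
space, no composition operators, no traces and no conjugation, and it has no
case distinctions. Beyond a first course in complex analysis it uses only the
Fredholm alternative.

Section~\ref{sec:Hardy} fixes the function space, and Section~\ref{sec:Blaschke}
proves compactness. The identity above is proved and expanded in
Section~\ref{sec:Poisson}, and the spectrum is read off in
Section~\ref{sec:Spectrum}.

\section{Hardy-Hilbert spaces on annuli}\label{sec:Hardy}

We write $\N=\{1,2,\dots\}$, $D_r=\{|z|<r\}$, $\D=D_1$ and $\T=\partial\D$. The
Riemann sphere is $\RS$, and $\cl{U}$ is the closure of $U$. For $0<r<1<R$ let
$A_{r,R}=\{r<|z|<R\}$.

\begin{defn}
For $A=A_{r,R}$, the \emph{Hardy-Hilbert space} $H^2(A)$ consists of the
holomorphic functions $f(z)=\sum_{n\in\Z}c_nz^n$ on $A$ with
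\[
 \|f\|^2=\sum_{n\in\Z}|c_n|^2(r^{2n}+R^{2n})<\infty .
\]
\end{defn}

By Parseval's identity this agrees with the definition by square means on
circles used in \cite{BJS}. We need three immediate properties.
\begin{enumerate}
\item[(H1)] The monomials $z^n$, $n\in\Z$, span a dense subspace.
\item[(H2)] $\|f\|\le\sqrt2\,\sup_A|f|$ for $f$ holomorphic on $A$, by Parseval's
identity.
\item[(H3)] For compact $K\subset A$ there is $c_K$ with $\max_K|f|\le c_K\|f\|$,
by the Cauchy-Schwarz inequality.
\end{enumerate}

\section{Blaschke products and transfer operators}\label{sec:Blaschke}

\begin{defn}
A \emph{finite Blaschke product} of degree $d\ge2$ is a rational map
\[
 B(z)=C\prod_{j=1}^d\frac{z-a_j}{1-\overline{a_j}z}
 \qquad(|C|=1,\ a_1,\dots,a_d\in\D).
\]
It is called \emph{expanding} if $|B'|>1$ on $\T$.
\end{defn}

Such a map preserves $\D$ and $\T$, and satisfies
\begin{equation}\label{eq:sym}
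 B(1/\overline z)=1/\overline{B(z)} .
\end{equation}
For $z\in\T$, logarithmic differentiation gives
\begin{equation}\label{eq:logder}
 \frac{zB'(z)}{B(z)}=\sum_{j=1}^d\frac{1-|a_j|^2}{|z-a_j|^2}>0 .
\end{equation}
Thus $B|_\T$ is an orientation-preserving $d$-fold covering of $\T$, and the
left-hand side of \eqref{eq:logder} equals $|B'(z)|$.

The following facts are well known (see \cite{Ruelle,Tischler,BJS}). We prove
them to keep the argument self-contained.

\begin{prop}\label{prop:setup}
Let $B$ be expanding, let $r<1$ be sufficiently close to $1$, and put
$A=A_{r,1/r}$. Then:
\begin{enumerate}[(i)]
\item $B$ has no zeros or poles in $\cl{A}$, and $|B|<r$ on $\cl{D_r}$;
\item $B$ has exactly one fixed point $z_0$ in $\D$, and $|z_0|<r$,
$|B'(z_0)|<1$;
\item formula \eqref{eq:L} defines a compact operator on $H^2(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:logder} and continuity, for $r$ close to $1$ the map $B$ has no
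zeros or poles in $\cl{A}$ and $\operatorname{Re}(zB'/B)>1$ there. This
inequality says that $\log|B(z)/z|$ has positive radial derivative. As this
function vanishes on $\T$,
\begin{equation}\label{eq:inward}
 |B(z)|<|z|\qquad\text{for } r\le|z|<1 .
\end{equation}
The maximum principle now gives (i). By \eqref{eq:inward} and Rouch\'e's theorem,
$z-B(z)$ has exactly one zero $z_0$ in $D_r$ and no other zero in $\D$. Since $B$
is not an automorphism of $\D$, the Schwarz lemma gives $|B'(z_0)|<1$. This
proves (ii).

By (i) and \eqref{eq:sym}, the compact set $K=B^{-1}(\cl{A})\subset\RS$ lies in
$A$, where $B'\ne0$. So each $z\in A$ has $d$ distinct preimages, which lie in
$K$ and are locally holomorphic functions of $z$. Hence $\tr f$ is holomorphic
on $A$ for $f\in H^2(A)$, and (H2) gives
\[
 \|\tr f\|\le\sqrt2\,d\,\max_K|f/B'| .
\]
By (H3) and Montel's theorem, every bounded sequence in $H^2(A)$ has a
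subsequence converging uniformly on $K$. The estimate shows that $\tr$ maps this
subsequence to a Cauchy sequence, which proves (iii).
\end{proof}

From now on $B$, $r$, $A$ and $z_0$ are as in the proposition, and
$\lambda=B'(z_0)$.

\section{Poisson kernels}\label{sec:Poisson}

For $a\in D_r$ define $P_a\in H^2(A)$ by
\[
 P_a(z)=\frac1{z-a}+\frac{\overline a}{1-\overline az}.
\]
On $\T$ we have $zP_a(z)=(1-|a|^2)/|z-a|^2$, so Poisson's formula reads
\begin{equation}\label{eq:poisson}
 \frac1{2\pi i}\int_\T h(z)P_a(z)\,dz=h(a)
\end{equation}
for every $h$ harmonic in a neighbourhood of $\cl{\D}$.

\begin{lem}[L\"owner's lemma]\label{lem:Loewner}
For every $a\in D_r$ we have $\tr P_a=P_{B(a)}$.
\end{lem}

\begin{proof}
Let $h(z)=z^n$ or $h(z)=\overline z{}^n$ with $n\ge0$. Then $h\circ B$ is
harmonic near $\cl{\D}$. Substituting $z=B(w)$ and using \eqref{eq:poisson}
twice, we get
\[
 \int_\T h\,\tr P_a\,dz=\int_\T(h\circ B)\,P_a\,dw
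 =2\pi i\,h(B(a))=\int_\T h\,P_{B(a)}\,dz .
\]
So $\tr P_a$ and $P_{B(a)}$ have the same Laurent coefficients.
\end{proof}

Next we expand $P_a$ in the parameter. For $b\in D_r$ and $|t|<r-|b|$, summing
two geometric series gives
\begin{equation}\label{eq:expand}
 P_{b+t}(z)=P_b(z)+\sum_{n=1}^\infty\left(
 t^n\,\frac1{(z-b)^{n+1}}
 +\overline t{}^n\,\frac{z^{n-1}}{(1-\overline bz)^{n+1}}\right).
\end{equation}
For $z\in A$ both $|z-b|$ and $|1/z-\overline b|$ exceed $r-|b|$. The series
therefore converges uniformly in $z\in A$, and so in $H^2(A)$ by (H2). For $b=0$
its coefficients are exactly the monomials $z^n$, $n\in\Z$. For $b=z_0$ we
denote them by
\[
 p_0=P_{z_0},\qquad p_n(z)=\frac1{(z-z_0)^{n+1}},\qquad
 p_{-n}(z)=\frac{z^{n-1}}{(1-\overline{z_0}z)^{n+1}}\qquad(n\in\N).
\]
These rational functions are linearly independent. Indeed, $p_n$ has a pole of
order $n+1$ at $z_0$ for $n\ge0$, while $p_{-n}$ is holomorphic on $\D$ and
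vanishes to order exactly $n-1$ at the origin for $n\ge1$.

Below we compare coefficients in scalar series
$\alpha_0+\sum_{n\ge1}(\alpha_nt^n+\alpha_{-n}\overline t{}^n)$ converging for
small $t$. This is legitimate, as one sees by taking Fourier coefficients on a
small circle $|t|=\varepsilon$.

\begin{prop}\label{prop:key}
The functions $p_n$ have the following properties.
\begin{enumerate}[(i)]
\item $\tr p_0=p_0$, and there are numbers $c_{kn}$ such that for all $n\in\N$
\[
 \tr p_n=\lambda^np_n+\sum_{k=1}^{n-1}c_{kn}\,p_k,\qquad
 \tr p_{-n}=\overline\lambda{}^np_{-n}+\sum_{k=1}^{n-1}\overline{c_{kn}}\,p_{-k}.
\]
\item The span of $\{p_n:n\in\Z\}$ is dense in $H^2(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $B(z_0+t)=z_0+s(t)$. Since $s(t)=\lambda t+O(t^2)$, we have
$s(t)^k=\sum_{n\ge k}c_{kn}t^n$ with $c_{kk}=\lambda^k$. For small $t$, expand
both sides of $\tr P_{z_0+t}=P_{z_0+s(t)}$ by \eqref{eq:expand}:
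\[
 \tr p_0+\sum_{n=1}^\infty\bigl(t^n\,\tr p_n+\overline t{}^n\,\tr p_{-n}\bigr)
 =p_0+\sum_{k=1}^\infty\bigl(s(t)^k\,p_k+\overline{s(t)}{}^k\,p_{-k}\bigr).
\]
Evaluate at a point of $A$ and compare the coefficients of $1$, $t^n$ and
$\overline t{}^n$.

(ii) Let $\ell$ be a bounded linear functional vanishing on every $p_n$, and put
$u(a)=\ell(P_a)$. By \eqref{eq:expand}, $u$ is real analytic on $D_r$ and
vanishes near $z_0$. Hence $u=0$ on $D_r$. Now \eqref{eq:expand} with $b=0$
shows that $\ell$ vanishes on every monomial, and so $\ell=0$ by (H1).
\end{proof}

The function $\ell(P_a)$ is a harmonic version of the Cauchy transform of a
functional, which was used for Ruelle operators in \cite{LSY}.

\section{Spectrum of the transfer operator}\label{sec:Spectrum}

We use the Fredholm alternative in the following form
\cite[Theorems~4.23 and~4.25]{Rudin}: if $T$ is a compact operator on a Banach
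space and $\mu\ne0$, then $T-\mu$ has closed range, and it is invertible if it
is surjective.

\begin{theorem}[Bandtlow, Just and Slipantschuk]\label{thm:main}
Let $B$ be an expanding finite Blaschke product. For every $r<1$ sufficiently
close to $1$, the following hold on the annulus $A=A_{r,1/r}$.
\begin{enumerate}[(a)]
\item The maps $B$ and $1/B$ are holomorphic on $A$, and $\tr$ is a well-defined
compact operator on $H^2(A)$.
\item The map $B$ has a unique fixed point $z_0$ in $\D$ and a unique fixed point
$\hat z_0$ in $\RS\setminus\cl{\D}$. Their multipliers are $\lambda=B'(z_0)$ and
$\overline\lambda$, and
\begin{equation}\label{eq:spec}
 \sigma(\tr)=\{0,1\}\cup\{\lambda^n:n\in\N\}\cup\{\overline\lambda{}^n:n\in\N\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) and the claim about $z_0$ are in Proposition~\ref{prop:setup}. By
\eqref{eq:sym}, in the coordinate $\zeta=1/z$ the map $B$ becomes
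$\zeta\mapsto\overline{B(\overline\zeta)}$. So $\hat z_0=1/\overline{z_0}$ is
the only fixed point outside $\cl{\D}$, and its multiplier is
$\overline\lambda$.

By Proposition~\ref{prop:key}(i), $\tr$ preserves the space $V_N$ with basis
$p_0,p_1,p_{-1},\dots,p_N,p_{-N}$. Its matrix in this basis is triangular, with
diagonal
\[
 1,\ \lambda,\ \overline\lambda,\ \dots,\ \lambda^N,\ \overline\lambda{}^N .
\]
All these numbers are therefore eigenvalues. Also $0\in\sigma(\tr)$, because
$\tr$ is compact and $H^2(A)$ is infinite-dimensional.

Conversely, suppose that $\mu$ is not in the right-hand side of \eqref{eq:spec}.
Then $\tr-\mu$ maps every $V_N$ onto itself, so its range is dense by
Proposition~\ref{prop:key}(ii). By the Fredholm alternative, $\tr-\mu$ is
invertible.
\end{proof}

The theorem is now proved. The next two remarks record further information that
the argument provides.

\begin{rem}
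The choice $R=1/r$ is only a convenience. Formula \eqref{eq:spec} holds on any
annulus $A_{r,R}$ for which $\tr$ is compact on $H^2(A_{r,R})$ and
$|z_0|<\rho=\min(r,1/R)$, and in particular on all the annuli used in
\cite{BJS}. It suffices to replace $r$ by $\rho$ in Section~\ref{sec:Poisson} and
to note that Lemma~\ref{lem:Loewner} is needed only for $a$ near $z_0$.
\end{rem}

\begin{rem}\label{rem:mult}
Let $\Pi$ be the Riesz projection of a non-zero eigenvalue. Since the resolvent
of $\tr$ preserves each $V_N$, so does $\Pi$. As $\Pi$ has finite rank and
$\bigcup_NV_N$ is dense, the range of $\Pi$ lies in some $V_N$. Multiplicities
can therefore be read off from Proposition~\ref{prop:key}(i). The eigenvalue $1$
is simple. If $\lambda\ne0$, each of the two triangular blocks has distinct
diagonal entries. Hence $\lambda^n$ and $\overline\lambda{}^n$, $n\in\N$, are
semisimple, with multiplicity two if $\lambda^n$ is real and one otherwise.
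\end{rem}

We close with a map, taken from \cite{GTQ}, that does not fix the origin.

\begin{example}
Let $B(z)=\bigl((4z+1)/(z+4)\bigr)^2$. By \eqref{eq:logder}, $|B'|\ge6/5$ on
$\T$. The fixed point $z_0=(7-3\sqrt5)/2$ satisfies $z_0+1/z_0=7$, so
\[
 \lambda=\frac{z_0B'(z_0)}{B(z_0)}=\frac{30}{4(z_0+1/z_0)+17}=\frac23 .
\]
The non-zero spectrum consists of the simple eigenvalue $1$ and the double
eigenvalues $(2/3)^n$, $n\in\N$. The eigenspace of $2/3$ is spanned by
$(z-z_0)^{-2}$ and $(1-z_0z)^{-2}$.
\end{example}

\end{document}
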